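\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\WFR}{\mathrm{WFR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Sticky particles in Schr\"odinger's experiment:\\ a large-deviations derivation of unbalanced optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transport between measures of unequal mass is usually modeled by adding a source term to the continuity equation and charging a price for it. A quadratic price gives the Wasserstein--Fisher--Rao (WFR), or Hellinger--Kantorovich, distance. Balanced transport has a physical justification: it is the zero-noise limit of Schr\"odinger's problem on the most likely evolution of a cloud of particles. For WFR such a justification has been missing. Schr\"odinger bridges exist for particles that vanish or branch, but their equations contain a viscous term, and their zero-noise limits are partial transport problems.

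We derive WFR from a system of identical Brownian particles that divide, die, and stick together when they come close. In every dimension, the empirical flow of this system obeys a large deviation principle whose rate function is an unbalanced transport action with no viscous term. Over long horizons it is exactly the WFR action, so that the conditioned cloud follows WFR geodesics. Over a fixed horizon, with killing only, it is the action of the unbalanced Schr\"odinger bridge of Chen, Georgiou and Pavon with the viscous term deleted. We find the sharp lower threshold on the sticking distance. We also prove that an interaction is necessary: independent particles in a homogeneous medium cannot produce either cost, whatever their motion, offspring law or scaling.
\end{abstract}

\section{Introduction}

Suppose that a patch of plankton is surveyed twice. Between the surveys the cells diffuse, some divide and some die, so that the second distribution $\rho_1$ differs from the first, $\rho_0$, in mass as well as in shape. If $\rho_1$ is not what was expected, how much of the discrepancy is due to migration, and how much to births and deaths? Such questions are commonly decided by unbalanced optimal transport, and above all by the Wasserstein--Fisher--Rao (WFR) distance \cite{KMV,CPSV,LMS}. Its geodesics minimize the kinetic energy plus the square of the growth rate. Is there a system of particles for which these geodesics really are the most likely histories?

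When mass is conserved, the answer goes back to Schr\"odinger \cite{Sch}. The most likely evolution of independent Brownian particles between two observed marginals minimizes a relative entropy \cite{Fol}, and it becomes the quadratic optimal transport as the noise tends to zero \cite{Mik,Leo}. Chen, Georgiou and Pavon \cite{CGP} extended this reasoning to particles that may vanish. They obtained the unbalanced Schr\"odinger bridge problem (uSBP), and left open its zero-noise limit and its relation to transport between unequal marginals. Baradat and Lavenant \cite{BL} allowed branching as well, noting that a probabilistic justification of unbalanced transport had been an open question since the introduction of these models. They obtained viscous problems with a non-quadratic growth cost, and found partial transport in the small-noise limit.

Other probabilistic approaches start from the transport cost. Cao, Ren and Tan \cite{CRT} represent a prescribed cost through controlled branching diffusions. Dello Schiavo and Sodini \cite{DS} construct the Brownian motion of the WFR geometry from its Dirichlet form. Known large deviation principles for Brownian particles with losses \cite{PRV,BFW} retain the viscous term, and reactions lead to costs of entropic or hyperbolic-cosine type \cite{LMPR}. To our knowledge, the WFR action has not been obtained from a system of identical particles.

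The obstacle is that there are two kinds of noise. Lowering the diffusivity makes motion expensive, but it does not change the fact that each death costs an entropy of order one. We show that this obstacle cannot be overcome while the particles are independent, and that it disappears if they stick to each other. A cluster of $k$ particles has diffusivity $1/k$, and the relative fluctuations of its mass also have variance of order $1/k$. Aggregation therefore suppresses the two noises at the same rate.

Our main result, Theorem \ref{thm:main}, is a large deviation principle for the whole empirical flow of such particles. It has the following consequence. Let $M$ sticky particles of unit diffusivity, distributed as $\rho_0$, divide and die at the same rate $\kappa/2$. Then, for $1\ll T\ll M$ and a suitable range of sticking distances,
\begin{equation}\label{eq:headline}
\mathrm{Prob}\,(\text{distribution at time }T\approx\rho_1)\approx\exp\Big(-\frac{M}{2T}\,\WFR_\kappa^2(\rho_0,\rho_1)\Big),
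\end{equation}
and the conditioned cloud follows a WFR geodesic. No clusters are assumed at the start. The main step of the proof shows that they form so quickly that even a large deviation cannot prevent it.

The closest precedent is the work of Konarovskyi and von Renesse \cite{KvR}. They showed that coalescing particles on the line, with conserved mass and diffusivity inverse to mass, have short-time large deviations governed by the Wasserstein distance. The same law of diffusivity appears in higher dimensions in \cite{DSDF}. Our threshold for the sticking distance is the scale at which Smoluchowski's coagulation equations arise \cite{LN,HR}. The outline of our proof, with exponential martingales for the upper bound and a change of measure for the lower bound, is that of \cite{DG,KOV}. The pairing of neighbors in Lemma \ref{lem:few} adapts a device from the theory of coalescing random walks \cite{BG}.

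The paper is organized as follows. Section \ref{sec:prelim} recalls the two variational problems. Section \ref{sec:sticky} introduces the particle system and states the main theorem. Section \ref{sec:fluid} solves the corresponding Schr\"odinger problem, and Section \ref{sec:indep} treats independent particles. An example and some remarks follow in Sections \ref{sec:example} and \ref{sec:conclusion}. The longer proofs are in the appendices.

\section{Preliminaries on unbalanced bridges and transport}\label{sec:prelim}

We work on the flat torus $\T=\R^n/\mathbb Z^n$, $n\ge1$. Let $\cM$ be the set of finite nonnegative measures on $\T$, with the bounded Lipschitz metric $d$, which induces weak convergence. We write $|\mu|$ for the total mass and $\la f,\mu\ra=\int f\,d\mu$. Flows of measures belong to the Skorokhod space $D=D([0,1],\cM)$. A sequence of random elements $\mu$ satisfies a \emph{large deviation principle} (LDP) with speed $N$ and good rate function $I$ if $I$ has compact sublevel sets and
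\[
\limsup\tfrac1N\log\PP(\mu\in F)\le-\inf_FI,\qquad \liminf\tfrac1N\log\PP(\mu\in G)\ge-\inf_GI
\]
for all closed $F$ and open $G$ \cite{DZ}.

The prior in the uSBP is a diffusion that is sent to a coffin state at rate $V$. One minimizes the entropy relative to this prior, given that the living mass is $\rho_0$ at time $0$ and $\rho_1$ at time $1$. For drift $b$ and unit diffusivity, the fluid dynamic form of this problem \cite{CGP} is
\begin{subequations}\label{eq:usbp}
\begin{align}
\min_{\nu,u,\alpha}\ &\int_0^1\big\la\tfrac12|u|^2+(\alpha\log\alpha-\alpha+1)V,\ \nu_t\big\ra\,dt,\\
&\partial_t\nu+\nabla\cdot((b+u)\nu)+\alpha V\nu=\tfrac12\Delta\nu,\qquad \nu_0=\rho_0,\quad\nu_1=\rho_1.
\end{align}
\end{subequations}

Unbalanced transport, in contrast, is governed by the first-order equation
\begin{equation}\label{eq:CE}
\partial_t\nu+\nabla\cdot(v\nu)=r\nu,
\end{equation}
understood weakly, with $v,r$ integrable for $\nu_t\,dt$. Fix $\rho_0$ and a Lagrangian $\cL(t,x,\mu;v,r)\ge0$. The \emph{action} of a continuous flow $\nu$ with $\nu_0=\rho_0$ is
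\begin{equation}\label{eq:action}
\cA(\nu)=\inf\Big\{\int_0^1\la\cL(t,\cdot,\nu_t;v,r),\nu_t\ra\,dt\ \Big|\ (v,r)\text{ satisfies }\eqref{eq:CE}\Big\}.
\end{equation}
We set $\cA=+\infty$ on the rest of $D$.

\begin{problem}[Unbalanced transport]\label{prob:uot}
Determine $\cC(\rho_0,\rho_1):=\inf\{\cA(\nu)\mid\nu_1=\rho_1\}$ and the flows that attain it.
\end{problem}

For $\cL=\frac12(|v|^2+r^2/\kappa)$ we have $\cC=\frac12\WFR_\kappa^2$, by the dynamic definition of this distance, and the minimizers are its geodesics. The normalization of \cite{LMS} is $\kappa=4$.

\section{Stochastic transport of sticky particles}\label{sec:sticky}

\subsection{The prior}

We start $M$ particles, each of mass $1/M$, at deterministic positions, and observe them over a horizon $T\ge1$. Time is measured in units of $T$, so that $t\in[0,1]$. We put
\[
N=M/T.
\]
Particles are grouped in clusters, which initially are singletons. Cluster $j$ has position $X_j$ and mass $m_j$, and the empirical flow is $\mu_t=\sum_jm_j(t)\delta_{X_j(t)}$. Given a sticking distance $0<a<1/4$, the system obeys three rules.

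\begin{enumerate}
\item[(i)] \emph{Motion.} With independent Brownian motions $W_j$,
\[
dX_j=b\,dt+(Nm_j)^{-1/2}dW_j .
\]
This is the motion of the center of mass of $Mm_j$ independent particles, each of unit diffusivity in the original time.
\item[(ii)] \emph{Division and death.} Each particle divides in two at rate $\beta^+$ and vanishes at rate $\beta^-$. Daughters stay in their cluster, and empty clusters are removed.
\item[(iii)] \emph{Sticking.} Two clusters at distance at most $a$ merge into one, located at their center of mass. The rule is repeated, in some fixed order, until all distances exceed $a$. It also applies at time $0$.
\end{enumerate}

The coefficients $b,\beta^\pm$ are bounded continuous functions of $(t,x,\mu)$, evaluated at $(t,X_j,\mu_t)$. Thus mean-field interactions are allowed. The process is obtained by Girsanov's theorem from the case of constant coefficients, where the clusters are independent between mergers.

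We let $M\to\infty$, with $T$, $a$ and $\beta^\pm$ depending on $M$, in one of two regimes. Each comes with a convex function $h=h(t,x,\mu;z)$ of $z\in\R$.

\begin{enumerate}
\item[(I)] \emph{Fixed horizon.} Here $T=1$, and $\beta^+=B$, $\beta^-=V$ do not depend on $M$. We assume $\inf V>0$, and either $\inf B>0$ or $B\equiv0$. We set
\[
h(z)=B(e^z-1)+V(e^{-z}-1).
\]
\item[(II)] \emph{Long horizon.} Here $T\to\infty$ and $\beta^\pm=\kappa T/2+O(1)$ uniformly, for a constant $\kappa>0$. The difference $\beta^+-\beta^-$ converges uniformly to a function $g$. We set
\[
h(z)=gz+\tfrac\kappa2z^2 .
\]
\end{enumerate}

When $b=0$ and $\beta^\pm=\kappa T/2$, regime (II) is the critical system of \eqref{eq:headline}. In both regimes we define
\begin{equation}\label{eq:HL}
\cH(p,z)=b\cdot p+\tfrac12|p|^2+h(z),\qquad \cL(v,r)=\tfrac12|v-b|^2+\Psi(r),\qquad\Psi(r)=\sup_z\{rz-h(z)\},
\end{equation}
so that $\cL$ is the Legendre transform of $\cH$. From now on $\cA$ and $\cC$ refer to this Lagrangian. Schr\"odinger's question takes the following form.

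\begin{problem}[Schr\"odinger's problem for sticky particles]\label{prob:sch}
Given that $\mu_0$ is close to $\rho_0$, determine the probability that $\mu_1$ is close to $\rho_1$, and the most likely flow $(\mu_t)$ on this event.
\end{problem}

\subsection{Large deviations}

Up to constants, the capacity of a ball of radius $a$ is
\[
\gamma(a)=1\quad(n=1),\qquad\gamma(a)=1/\log(1/a)\quad(n=2),\qquad\gamma(a)=a^{n-2}\quad(n\ge3).
\]

\begin{theorem}\label{thm:main}
In regime (I) or (II), let the empirical measure of the starting positions converge weakly to an absolutely continuous probability measure $\rho_0$. Assume that
\begin{equation}\label{eq:scaling}
N\gamma(a)\to\infty,\qquad a^2\log M\to0 .
\end{equation}
Then $(\mu_t)_{t\in[0,1]}$ satisfies the LDP in $D$ with speed $N$ and good rate function $\cA$.
\end{theorem}

The proof is given in Appendices \ref{app:A} and \ref{app:B}. Its mechanism is visible in It\^o's formula for $\la\phi,\mu_t\ra$. The Brownian part has quadratic variation $N^{-1}\la|\nabla\phi|^2,\mu_t\ra\,dt$ however the particles are grouped, so sticking does not change the cost of motion. The second-order term, on the other hand, is $\frac1{2N}\sum_j\Delta\phi(X_j)\,dt$, with one summand for each \emph{cluster}. It disappears once there are $o(N)$ clusters.

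Condition \eqref{eq:scaling} allows dilute systems. For instance, with $n=3$, $T=M^{1/4}$ and $a=M^{-1/2}$, the volume fraction $Ma^3$ tends to zero. For $n=1$ the first condition in \eqref{eq:scaling} only says that $N\to\infty$. For $n\ge2$ it is sharp, as the next theorem shows. Its proof is in Appendix \ref{app:C}.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $b=0$, and let the rates be constant, with $\beta^+=\beta^-$ in regime (II). Let $T$ and $N$ be integers, with $N\to\infty$ and $N\gamma(a)$ bounded. Then the conclusion of Theorem \ref{thm:main} fails for some smooth positive $\rho_0$ and some starting positions whose empirical measures converge to it.
\end{theorem}

\section{Fluid dynamic formulation}\label{sec:fluid}

Theorem \ref{thm:main} reduces Problem \ref{prob:sch} to Problem \ref{prob:uot}.

\begin{theorem}\label{thm:bridge}
Under the assumptions of Theorem \ref{thm:main}, $\mu_1$ satisfies the LDP in $\cM$ with speed $N$ and good rate function $\cC(\rho_0,\cdot)$. If $\cC(\rho_0,\rho_1)<\infty$, then Problem \ref{prob:uot} has minimizers. For every open $G\subset D$ that contains all of them, there is $c>0$ such that, for all small $\eta>0$,
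\[
\limsup_{M\to\infty}\tfrac1N\log\PP\big(\mu\notin G\ \big|\ d(\mu_1,\rho_1)<\eta\big)\le-c .
\]
\end{theorem}

\begin{proof}
The map $\nu\mapsto\nu_1$ is continuous on $D$. The first claim is therefore the contraction principle, and minimizers exist because $\cA$ is good. The sets $F_\eta=\{\nu\notin G\mid d(\nu_1,\rho_1)\le\eta\}$ are closed. Since $\cA$ is good, as $\eta\downarrow0$ the numbers $\inf_{F_\eta}\cA$ increase to $\inf_{F_0}\cA$, which is strictly larger than $\cC(\rho_0,\rho_1)$. The conditioning event has probability at least $e^{-N(\cC(\rho_0,\rho_1)+o(1))}$. Dividing the upper bound for $F_\eta$ by this quantity completes the proof.
\end{proof}

Three cases deserve mention.

\emph{Vanishing particles.} In regime (I) with $B\equiv0$, we have $\Psi(-\alpha V)=(\alpha\log\alpha-\alpha+1)V$ for $\alpha\ge0$, and $\Psi(r)=\infty$ for $r>0$. Problem \ref{prob:uot} is then precisely \eqref{eq:usbp} with the term $\frac12\Delta\nu$ deleted.

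\emph{The WFR distance.} In regime (II) we have $\Psi(r)=(r-g)^2/2\kappa$. For $b=0$ and $g=0$ this gives $\cC=\frac12\WFR_\kappa^2$. Theorem \ref{thm:bridge} is then the rigorous form of \eqref{eq:headline}, and the conditioned flow concentrates on WFR geodesics.

\emph{WFR gradient flows.} Let $\cE(\mu)=\Phi(\la f_1,\mu\ra,\dots,\la f_k,\mu\ra)$, where the $f_i$ are smooth and $\Phi\in C^1$ has bounded gradient. Its first variation is $\cE'=\sum_i\partial_i\Phi\,f_i$. In regime (II), take $b=-\nabla\cE'$ and $g=-\kappa\cE'$. By \eqref{eq:CE}, $\frac d{dt}\cE(\nu_t)=\la v\cdot\nabla\cE'+r\cE',\nu_t\ra$. Expanding the squares in $\cL$ gives
\[
\cA(\nu)=\cE(\nu_1)-\cE(\nu_0)+\frac12\inf_{v,r}\int_0^1\Big\la|v|^2+\frac{r^2}\kappa,\nu_t\Big\ra dt+\frac12\int_0^1\big\la|\nabla\cE'|^2+\kappa\,\cE'^2,\nu_t\big\ra dt .
\]
This is the energy--dissipation functional of the WFR gradient flow of $\cE$. Thus the WFR gradient structure has a large-deviations origin, as the Wasserstein structure does \cite{ADPZ}.

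\section{Schr\"odinger's problem over independent particles}\label{sec:indep}

One might expect that deleting the viscous term from \eqref{eq:usbp} gives the zero-noise limit of the uSBP. It does not. The limit is a partial transport problem \cite{CM} in which the killing rate plays no role. The following statement is a simple counterpart of the small-noise limit in \cite{BL}, and we include it for comparison.

\begin{theorem}\label{thm:zero}
Let $\mathcal S_\eps$ be the value of the uSBP for the prior $dX=\sqrt\eps\,dW$, $X_0\sim\rho_0$, killed at a continuous rate $V(t,x)>0$. Let $\rho_1$ have a bounded density and $|\rho_1|\le1$. Then
\[
\lim_{\eps\to0}\eps\,\mathcal S_\eps=\min\Big\{\frac12\int\mathrm{dist}(x,y)^2\,d\pi\ \Big|\ \pi_0\le\rho_0,\ \pi_1=\rho_1\Big\},
\]
where $\pi_0,\pi_1$ are the marginals of $\pi$. Every weak limit point of the end-point couplings of the surviving particles is a minimizer.
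\end{theorem}

\begin{proof}
In the static form of the uSBP \cite{CGP}, the unknown is the coupling $\pi$ of the survivors, and the remainder $\rho_0-\pi_0$ goes to the coffin state. The killed heat kernel lies between $e^{-\max V}p_\eps$ and $p_\eps$, where $p_\eps$ is the heat kernel and $-\eps\log p_\eps\to\frac12\mathrm{dist}^2$ uniformly. The probability of being killed is at least $1-e^{-\min V}$, so the coffin state contributes a bounded amount of entropy. Hence $\eps$ times the objective equals
\[
\frac12\int\mathrm{dist}^2\,d\pi+\eps\int\log\frac{d\pi}{d(\rho_0\otimes dy)}\,d\pi+o(1),
\]
uniformly in $\pi$. The second integral is at least $-1/e$. It is finite for the block approximations \cite{CDPS}
\[
\sum_{Q,Q'}\pi(Q\times Q')\,\frac{\pi_0|_Q}{\pi_0(Q)}\otimes\frac{\rho_1|_{Q'}}{\rho_1(Q')},
\]
where $Q,Q'$ range over a partition of $\T$ into cubes. These have the same marginals as $\pi$, and converge to $\pi$ as the cubes shrink. Both claims follow, since the admissible set is compact.
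\end{proof}

Could another motion, another branching mechanism or another scaling do better? We now show that it cannot. Let particle $i$ give rise at time $1$ to a finite configuration $Z_i$, that is, an integer-valued random measure. We assume only that $Z_1,\dots,Z_M$ are independent and that the numbers of descendants $|Z_i|$ are identically distributed. All laws may depend on $M$, and no Markov property is required.

\begin{theorem}\label{thm:nogo}
Suppose that $\frac1M\sum_iZ_i$ satisfies an LDP in $\cM$ with some speed $N\to\infty$ and a good rate function $I$. Assume that $I(0)>0$, and that for every $\eta>0$ there are two measures with disjoint supports on which $I<\eta$. Then $N/M\to\infty$, and
\[
\Lambda(s):=\min_{\rho\in\cM}\{I(\rho)+s|\rho|\},\qquad s>0,
\]
is piecewise affine with integer slopes.
\end{theorem}

\begin{proof}
Put $\theta=N/M$. For continuous $f\ge0$, Varadhan's lemma \cite[Theorem 4.3.1]{DZ} gives
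\begin{equation}\label{eq:varadhan}
-\frac1N\sum_i\log\EE\,e^{-\theta\la f,Z_i\ra}\longrightarrow\min_\rho\{I(\rho)+\la f,\rho\ra\}.
\end{equation}
Given $\eta$, choose continuous $f_1,f_2\ge0$ with $f_1+f_2=1$, each vanishing on one of the two supports. For $f=f_j$, the right side of \eqref{eq:varadhan} is less than $\eta$. Let
\[
y_{ij}=1-\EE\,e^{-\theta\la f_j,Z_i\ra},\qquad y=1-\EE\,e^{-\theta|Z_1|}.
\]
Since $1-uv\le(1-u)+(1-v)$ on $[0,1]^2$, we have $y\le y_{i1}+y_{i2}$ for every $i$. Also $y_{ij}\le-\log(1-y_{ij})$. Summing over $i$ gives $\limsup y/\theta\le2\eta$. As $\eta$ is arbitrary, $y/\theta\to0$.

If $\theta$ were bounded along a subsequence, then $y\to0$ along it, and $\Lambda(1)=\lim-\theta^{-1}\log(1-y)=0$. This contradicts $I(0)>0$. So $\theta\to\infty$.

Pass to a subsequence along which $c_k=\lim-\theta^{-1}\log\PP(|Z_1|=k)$ exists in $[0,\infty]$ for every $k$. By \eqref{eq:varadhan},
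\[
\Lambda(s)=\lim-\theta^{-1}\log\sum_k\PP(|Z_1|=k)\,e^{-\theta sk}.
\]
The terms with $k>K$ sum to at most $e^{-\theta sK}$. Hence $\Lambda(s)=\min_{k\le K}(c_k+sk)$ whenever $K>\Lambda(s)/s$.
\end{proof}

The theorem applies to $I=\cC(\rho_0,\cdot)$ when $b=0$ and the rates are constant. Indeed, let $\sigma$ be a probability measure, and multiply the Wasserstein geodesic from $\rho_0$ to $\sigma$ by $e^{h'(0)t}$. This flow has action $O(W_2^2(\rho_0,\sigma))$, and there are finitely supported $\sigma$, with disjoint supports, arbitrarily close to $\rho_0$.

The function $\Lambda$ is explicit in these cases. The number of sticky particles is a linear birth--death process, and by Theorem \ref{thm:bridge} and Varadhan's lemma $\Lambda$ is the limit of its scaled log-Laplace transform. We obtain
\[
\Lambda(s)=\frac s{1+\kappa s/2}\quad\text{for WFR},\qquad\Lambda(s)=-\log\big(1-e^{-V}+e^{-V-s}\big)\quad\text{for pure killing}.
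\]
Both are positive, so $I(0)>0$, and neither is piecewise affine. Therefore \emph{neither $\frac12\WFR_\kappa^2(\rho_0,\cdot)$ nor the inviscid version of \eqref{eq:usbp} is the rate function of such a system of independent particles}. An integrality obstruction of a similar kind is known for the Dean--Kawasaki equation \cite{KLvR}.

\section{Example}\label{sec:example}

Let $\rho_0$ and $\rho_1$ be narrow bumps of masses $1$ and $u\le1$, at distance $R$ from each other. In the limit of vanishing width, the zero-noise cost of Theorem \ref{thm:zero} is $uR^2/2$. The survivors travel, and the other particles vanish at no cost.

For critical sticky particles, the formula for the distance between two point masses \cite{LMS} gives, in the same limit,
\[
\cC(\rho_0,\rho_1)=\frac2\kappa\Big(1+u-2\sqrt u\,\cos\min\Big\{\frac{\sqrt\kappa\,R}2,\frac\pi2\Big\}\Big).
\]
If $R<\pi/\sqrt\kappa$, the cloud most likely migrates while its mass changes. If $R>\pi/\sqrt\kappa$, the cost no longer depends on $R$. The cloud most likely dies out where it is, while a vanishing fraction of it makes the journey and regrows. The cut-off distance of the WFR metric is thus, up to a constant, the distance over which a particle diffuses in its lifetime.

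\section{Concluding remarks}\label{sec:conclusion}

We have shown that unbalanced optimal transport, and the WFR distance in particular, answers Schr\"odinger's question for particles that aggregate, and that independent particles cannot replace them.

The derivation relies on the diffusivity of a cluster being inversely proportional to its mass, and we have not treated other mobility laws or unbounded domains. Some regularity of $\rho_0$ is needed, since an atom that consists of a single cluster can never split. When $N\gamma(a)$ has a positive finite limit, we expect a rate function that involves the distribution of cluster sizes and interpolates between viscous and inviscid transport. Its determination is an open problem.

\appendices
\section{Estimates on the particle system}\label{app:A}

The assumptions of Theorem \ref{thm:main} are in force in Appendices \ref{app:A} and \ref{app:B}. Constants $c,C$ do not depend on $M$. Put
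\[
h_N(z)=T\big[\beta^+(e^{z/T}-1)+\beta^-(e^{-z/T}-1)\big].
\]
In both regimes $h_N\to h$ and $h_N'\to h'$ uniformly for bounded $z$, and $|h_N(z)|\le C_0|z|$ for $|z|\le1$.

For bounded predictable controls $p_j\in\R^n$ and $z_j\in\R$, define
\begin{equation}\label{eq:Y}
Y_t=\int_0^t\sum_j\Big[m_j\,p_j\cdot(dX_j-b\,du)+z_j\,dm_j-m_j\big(\tfrac12|p_j|^2+h_N(z_j)\big)du\Big].
\end{equation}
Here $dX_j$ and $dm_j$ refer only to rules (i) and (ii). The jumps $dm_j=\pm1/M$ occur at rates $Mm_j\beta^\pm$. Hence $e^{NY}$ is a positive local martingale, and for each $s$,
\begin{equation}\label{eq:max}
\PP\Big(\sup_{t\ge s}(Y_t-Y_s)\ge A\Big)\le e^{-NA}.
\end{equation}
Taking $p_j=0$ and $z_j=e^{-C_0t}$ gives $Y_t\ge e^{-C_0t}|\mu_t|-1$. So the event $\Omega_L=\{\sup_{t\le1}|\mu_t|\le L\}$, $L\ge1$, satisfies
\begin{equation}\label{eq:mass}
\PP(\Omega_L^c)\le\exp\big(-N(e^{-C_0}L-1)\big).
\end{equation}

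We call a sequence of random variables $U\ge0$ \emph{negligible} if
\[
\tfrac1N\log\PP(\Omega_L\cap\{U>\eps\})\to-\infty\qquad\text{for all }L\text{ and }\eps>0 .
\]

\begin{lemma}\label{lem:merge}
Let $S$ be the sum of $mm'/(m+m')$ over all mergers in $[0,1]$, where $m,m'$ are the merging masses. Then $a^2S$ is negligible. The mergers at time $0$ contribute at most $\frac12\log M$ to $S$.
\end{lemma}

\begin{proof}
Consider the entropy $-\sum_jm_j\log m_j$. It equals $\log M$ before any merger. It is nonnegative at time $0$, and at least $-L\log L$ on $\Omega_L$. Since $\log(1/u)\ge1-u$, a merger lowers it by
\[
m\log\frac{m+m'}m+m'\log\frac{m+m'}{m'}\ge\frac{2mm'}{m+m'} .
\]
This proves the second claim.

By concavity, a division or death raises the entropy by at most $-(1+\log m_j)\,dm_j$, with $m_j$ taken before the jump. In \eqref{eq:Y} take $p_j=0$ and $z_j=-(1+\log m_j)/(1+\log M)$, truncated to $[-1,1]$. The truncation is inactive on $\Omega_L$ once $M\ge L$. On this event,
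\[
2S\le\log M+L\log L+(1+\log M)(Y_1+C_0L).
\]
The first claim follows from \eqref{eq:max} and $a^2\log M\to0$.
\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{lem:few}
Let $K_t$ be the number of clusters at time $t$. Then $\frac1N\int_0^1K_t\,dt$ is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to constant coefficients.} Let $\PP^0$ be the law of the system with $b=0$ and constant rates $\beta_0^\pm$. In regime (II) take $\beta_0^\pm=\kappa T/2$. In regime (I) take $\beta^\pm_0=1$, except that $\beta_0^+=0$ if $B\equiv0$. Let $Z$ be the likelihood ratio $d\PP/d\PP^0$, stopped when the mass first exceeds $L$. Then $Z^2$ is a positive $\PP^0$-local martingale multiplied by
\[
\exp\int\sum_jm_j\Big[N|b|^2+M\sum_\pm\frac{(\beta^\pm-\beta_0^\pm)^2}{\beta_0^\pm}\Big]dt\le e^{CLN},
\]
where $0/0=0$. By the Cauchy--Schwarz inequality, $\PP(E)\le e^{CLN}\PP^0(E)^{1/2}$ for $E\subset\Omega_L$. It is therefore enough to work under $\PP^0$. There, clusters evolve independently between mergers, and the mass of an isolated cluster is a supermartingale.

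Fix $L$, $\eps$ and $A$, and let $k=2^i\lceil\eps N\rceil$ with $i\ge0$. The process $K_t$ is nonincreasing. We bound the time that it spends in $(k,2k]$.

\emph{Step 2: pairing.} Divide $\T$ into at most $k/4$ cubes of side $\ell=\lfloor(k/4)^{1/n}\rfloor^{-1}\le Ck^{-1/n}$. From the first time that $K_t\le2k$, divide time into periods of length
\[
\tau=2LN\ell^2/k .
\]
Call a period \emph{active} if $K_t>k$ and $|\mu_t|\le L$ at its start. In that case more than $k/2$ clusters have mass at most $2L/k$. Pair these clusters within each cube. At most $k/4$ of them are left over, so we obtain at least $k/8$ disjoint pairs.

Attach to every cluster an independent \emph{free evolution}, governed by rules (i) and (ii) alone, which it follows until its first merger. Say that a pair \emph{succeeds} if, during the period, one of its two free evolutions dies out, or the two come within distance $a$. Given the past, different pairs succeed independently. If a pair succeeds, then at least one of its members actually merges or dies out during the period. Each merger or extinction lowers $K_t$ by one and ends at most two of the original clusters. Hence $K_t$ falls by at least half the number of successes.

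\emph{Step 3: the probability of success.} By the maximal inequality, both free masses stay below $4L/k$ with probability at least $1/4$. Condition on two such mass paths. Either one of them reaches zero, or the difference of the positions is a Brownian motion run for a time at least
\[
2\cdot\frac k{4LN}\cdot\tau=\ell^2 .
\]
So a pair succeeds with probability at least $q/4$. Here $q$ is the smallest probability that a standard Brownian motion, started within distance $\sqrt n\,\ell$ of the origin, reaches the ball of radius $a$ by time $\ell^2$.

To estimate $q$, rescale so that $\ell$ becomes $1$, and consider the ball of radius $\varrho=\min(a/\ell,1)\ge a$. The expected time spent in this ball during $[0,1]$ is at least $c\varrho^n$ from the starting points in question. From any starting point it is at most $C\int_0^1\min(1,\varrho^nt^{-n/2})\,dt$. By the strong Markov property, $q$ is at least the ratio of these bounds. This gives $q\ge c$, $q\ge c/\log(e/\varrho)$ and $q\ge c\varrho^{n-2}$ for $n=1$, $n=2$ and $n\ge3$, respectively. In all cases,
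\begin{equation}\label{eq:hit}
\frac{\ell^2}q\le C\Big(\ell^2+\frac{\ell^n}{\gamma(a)}\Big)\le C\Big(k^{-2/n}+\frac1{k\gamma(a)}\Big).
\end{equation}

\emph{Step 4: summation.} Let $\xi$ be the number of successes in an active period. Then
\[
\EE^0[e^{-\xi}\mid\text{past}]\le\big(1-(1-e^{-1})q/4\big)^{k/8}\le e^{-qk/64}.
\]
Put $j_*=\lceil64(3+A/\eps)/q\rceil$. If the first $j_*+1$ periods are all active, then the first $j_*$ contain fewer than $2k$ successes. By Markov's inequality, this has probability at most
\[
e^{2k-j_*qk/64}\le e^{-k-AN}.
\]
Summed over the values of $k$, these probabilities total at most $e^{-AN}$.

On the rest of $\Omega_L$, the time in $[0,1]$ during which $K_t\in(k,2k]$ is at most $j_*\tau$ for every $k$. It contributes at most $2kj_*\tau/N=4Lj_*\ell^2\le C\ell^2/q$ to $\frac1N\int K_t\,dt$. Summing \eqref{eq:hit} over $k$, we find
\[
\frac1N\int_0^1K_t\,dt\le\frac{\lceil\eps N\rceil}N+C\Big((\eps N)^{-2/n}+\frac1{\eps N\gamma(a)}\Big),
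\]
where $C$ depends on $L,\eps,A$. By \eqref{eq:scaling} the right side tends to $\eps$. Since $\eps$ and $A$ are arbitrary, the lemma follows.
\end{proof}

For smooth $\phi$ on $[0,1]\times\T$, a flow $\nu\in D$, and $s\le t$, define
\[
J^\phi_{s,t}(\nu)=\la\phi_t,\nu_t\ra-\la\phi_s,\nu_s\ra-\int_s^t\big\la\partial_u\phi+\cH(u,\cdot,\nu_u;\nabla\phi,\phi),\nu_u\big\ra\,du .
\]

\begin{lemma}\label{lem:ito}
We have $\mu_0\to\rho_0$. For all $\phi$, $s$, $L$ and $A>0$,
\[
\limsup\tfrac1N\log\PP\Big(\Omega_L\cap\Big\{\sup_{t\ge s}J^\phi_{s,t}(\mu)>A\Big\}\Big)\le-A .
\]
\end{lemma}

\begin{proof}
A merger preserves mass and center of mass. By Taylor's formula, it changes $\la\phi,\mu\ra$ by at most $\frac12\|D^2\phi\|_\infty\,a^2mm'/(m+m')$. Together with the second claim of Lemma \ref{lem:merge}, this gives $\mu_0\to\rho_0$.

In \eqref{eq:Y} take $p_j=\nabla\phi(t,X_j)$ and $z_j=\phi(t,X_j)$. It\^o's formula yields
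\[
J^\phi_{s,t}(\mu)=Y_t-Y_s+\int_s^t\Big[\la h_N(\phi)-h(\phi),\mu_u\ra+\frac1{2N}\sum_j\Delta\phi(u,X_j)\Big]du+(\text{jumps at mergers}).
\]
By Lemmas \ref{lem:merge} and \ref{lem:few}, $\sup_{t\ge s}|J^\phi_{s,t}(\mu)-(Y_t-Y_s)|$ is negligible. Now apply \eqref{eq:max}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:B}

\subsection{Duality}

\begin{lemma}\label{lem:dual}
Let $\nu$ be continuous with $\nu_0=\rho_0$. Then $J^\phi_{s,t}(\nu)\le\cA(\nu)$ for all $\phi,s,t$, and $\cA(\nu)=\sup_\phi J^\phi_{0,1}(\nu)$. If $\cA(\nu)<\infty$, the infimum in \eqref{eq:action} is attained.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{eq:CE}, Young's inequality and $\cL\ge0$.

Suppose that $I=\sup_\phi J^\phi_{0,1}(\nu)<\infty$, and write $\lambda=\nu_t\,dt$. On continuous pairs $(p,z)$, the functional $Q(p,z)=I+\int\cH(p,z)\,d\lambda$ is convex and bounded on bounded sets. It dominates the linear functional
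\[
(\nabla\phi,\phi)\mapsto\la\phi_1,\nu_1\ra-\la\phi_0,\nu_0\ra-\int\partial_t\phi\,d\lambda .
\]
By the Hahn--Banach and Riesz theorems, the latter is represented by finite measures $(\mathsf m,\zeta)$ such that
\[
\int p\cdot d\mathsf m+\int z\,d\zeta\le Q(p,z)
\]
for all continuous $(p,z)$. By approximation, the same holds for all bounded Borel $(p,z)$.

Testing with large functions supported on $\lambda$-null sets shows that $(\mathsf m,\zeta)=(v,r)\lambda$. Thus \eqref{eq:CE} holds. Fix a dense sequence in $\R^{n+1}$ that starts at $0$. At each $(t,x)$, let $(p,z)$ maximize $p\cdot v+zr-\cH(p,z)$ among the first $k$ terms of this sequence. As $k\to\infty$, monotone convergence gives $\int\cL(v,r)\,d\lambda\le I$.
\end{proof}

\subsection{The upper bound}

Take a countable set of smooth functions on $[0,1]\times\T$ that is dense in $C^1$. Include in it all integer multiples of a sequence $(f_i)$ of time-independent smooth functions that is dense in $C(\T)$. Enumerate as $(\phi_j,s_j)$ all pairs consisting of such a function and a rational time. Given $A,L>0$, let $F_k$ be the set of $\nu\in D$ with
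\[
\sup_t|\nu_t|\le L,\qquad d(\nu_0,\rho_0)\le1/k,\qquad\sup_{t\ge s_j}J^{\phi_j}_{s_j,t}(\nu)\le A\quad\text{for }j\le k .
\]

We claim that \emph{every sequence $\nu^k\in F_k$ has a subsequence that converges uniformly to a flow $\nu$ with $\cA(\nu)\le A$.} To see this, fix $i$, a positive integer $l$ and a rational $s$. For large $k$, the constraints with $\phi=\pm lf_i$ give
\[
|\la f_i,\nu^k_t-\nu^k_s\ra|\le A/l+C_{i,l}L\,(t-s),\qquad t\ge s .
\]
Choosing $l$ large, and then a fine grid of times $s$, shows that the sequence is asymptotically equicontinuous. Its values lie in a compact subset of $\cM$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a continuous $\nu$ with $\nu_0=\rho_0$. Passing to the limit gives $J^\phi_{0,1}(\nu)\le A$ for all $\phi$ in the countable set, and hence for all smooth $\phi$. Lemma \ref{lem:dual} proves the claim.

If $\cA(\nu)\le A$, then Lemma \ref{lem:dual} with $\phi=e^{-C_0t}$ gives $|\nu_t|\le L:=e^{C_0}(A+1)$. For this $L$, the set $\{\cA\le A\}$ lies in every $F_k$. By the claim, it is compact.

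Now let $F$ be closed and $0<A<\inf_F\cA$, with the same choice of $L$. By the claim, $F\cap F_k=\emptyset$ for some $k$. Lemma \ref{lem:ito} and \eqref{eq:mass} give
\[
\limsup\tfrac1N\log\PP(\mu\in F)\le\limsup\tfrac1N\log\PP(\mu\notin F_k)\le-A .
\]
This proves the upper bound.

\subsection{Approximation by regular flows}

Call a pair of fields $(v,r)$ on $[0,1]\times\T$ \emph{regular} if they are continuous together with all their spatial derivatives, and if $r<0$ in the case $B\equiv0$. For such fields, \eqref{eq:CE} has a unique solution starting from any given measure. This solution is given by characteristics and depends continuously on the initial measure.

\begin{lemma}\label{lem:approx}
Let $\cA(\nu)<\infty$ and $\eps>0$. There is a regular pair $(v,r)$ whose solution $\tilde\nu$ from $\rho_0$ satisfies
\[
\sup_td(\tilde\nu_t,\nu_t)<\eps,\qquad\int_0^1\la\cL(t,\cdot,\tilde\nu_t;v,r),\tilde\nu_t\ra\,dt<\cA(\nu)+\eps .
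\]
\end{lemma}

\begin{proof}
\emph{Step 1: continuity of the Lagrangian.} Let $\omega>0$. If $\xi=(t,x,\mu)$ and $\xi'$ have masses below a fixed bound and are close enough, then
\begin{equation}\label{eq:omega}
\cL(\xi';v,r)\le(1+\omega)\cL(\xi;v,r)+\omega\qquad\text{for all }v,r .
\end{equation}
For the quadratic terms this follows from the uniform continuity of $b$ and $g$ on compact sets. In regime (I), put $\mathsf e_V(j)=j\log(j/V)-j+V$. Then $\Psi(r)$ is the minimum of $\mathsf e_B(j^+)+\mathsf e_V(j^-)$ over $j^\pm\ge0$ with $j^+-j^-=r$, where $j^+=0$ if $B\equiv0$. The inequality now follows from
\[
\mathsf e_{V'}(j)-\mathsf e_V(j)=j\log(V/V')+V'-V,\qquad j\le\mathsf e_V(j)+(e-1)V .
\]

\emph{Step 2: mollification.} Let $(v^*,r^*)$ be optimal for $\nu$, and let $0<\eta<\tau<1$. Let $\chi$ be a smooth probability density supported in $(0,\eta)\times\{|x|<\eta\}$. For a flow of measures $\sigma$ and $t\in[\tau,1]$, put
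\[
\sigma^\chi_t(x)=\iint\chi(u,x-y)\,\sigma_{t-\tau+u}(dy)\,du .
\]
Define $\bar\nu,v,r$ on $[\tau,1]$ by
\[
\bar\nu=(1-\eta)\nu^\chi+\eta e^{-t},\qquad\bar\nu v=(1-\eta)(v^*\nu)^\chi,\qquad\bar\nu r=(1-\eta)(r^*\nu)^\chi-\eta e^{-t}.
\]
These functions are smooth, $\bar\nu>0$, and \eqref{eq:CE} holds. If $B\equiv0$, then $r^*\le0$, so that $r<0$ and $|\bar\nu_\tau|<1$.

As $\tau\to0$ we have $\sup_{t\ge\tau}d(\bar\nu_t,\nu_t)\to0$, uniformly in $\eta$. At each $(t,x)$, the pair $(v,r)$ is an average of values of $(v^*,r^*)$ at nearby points and of $(0,-1)$. Jensen's inequality and \eqref{eq:omega} therefore bound the cost of $(\bar\nu,v,r)$ on $[\tau,1]$ by
\[
(1+\omega)\cA(\nu)+C(\omega+\eta),
\]
where $\omega\to0$ as $\tau\to0$.

\emph{Step 3: the initial layer.} For fixed $\tau$ we have $\bar\nu_\tau\to\rho_0$ as $\eta\to0$. Choose $\eta$ so small that $\bar m=|\bar\nu_\tau|$ and $\bar r=\tau^{-1}\log\bar m$ satisfy
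\[
|\bar r|\le1,\qquad W_2(\rho_0,\bar\nu_\tau/\bar m)\le\tau .
\]
Since $\rho_0$ is absolutely continuous, the optimal map from $\rho_0$ to $\bar\nu_\tau/\bar m$ has the form $x+\nabla w$, where $w$ is periodic and $\frac12|x|^2+w$ is convex \cite{Cor}. Let $w_k$ be $(1-1/k)$ times a mollification of $w$ at scale $1/k$. Then $\nabla w_k\to\nabla w$ boundedly and almost everywhere. Moreover, $\Theta_t(x)=x+(t/\tau)\nabla w_k(x)$ is a diffeomorphism of $\T$ for $0\le t\le\tau$.

On $[0,\tau]$ take $v=\partial_t\Theta_t\circ\Theta_t^{-1}$ and $r=\bar r$. Note that $\bar r<0$ if $B\equiv0$. The solution is $\tilde\nu_t=e^{\bar rt}(\Theta_t)_\#\rho_0$. For large $k$ it stays within $O(\tau)$ of $\rho_0$, and its cost on $[0,\tau]$ is at most
\[
C\tau+C\tau^{-1}\la|\nabla w_k|^2,\rho_0\ra=O(\tau).
\]
As $k\to\infty$ we have $\tilde\nu_\tau\to\bar\nu_\tau$. Continue on $[\tau,1]$ with the fields of Step 2, which do not depend on $k$. The solution and its cost on this interval converge to those of $\bar\nu$.

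Choose $\tau$, $\eta$ and $k$ in this order. Finally, remove the jump of $(v,r)$ at $t=\tau$ by linear interpolation over a short time interval. The fields and their spatial derivatives stay bounded as this interval shrinks, so the solution and its cost change by arbitrarily little.
\end{proof}

\subsection{The lower bound}

Let $G$ be open and let $\nu\in G$ have finite action. For small $\eps$, the flow $\tilde\nu$ of Lemma \ref{lem:approx} lies in $G$. Put $p=v-b$, and define $z(t,x,\mu)$ by $h'(t,x,\mu;z)=r(t,x)$. In each case this equation has a unique solution, which is bounded and continuous.

Let $\PP'$ be the law of the system with drift $v$ and rates $\beta^\pm e^{\pm z/T}$. This system satisfies the assumptions of the same regime, with $h$ replaced by $h(z+\cdot)-h(z)$. Its Lagrangian vanishes only at $(v,r)$. By Lemma \ref{lem:dual} and uniqueness for \eqref{eq:CE}, its action vanishes only at $\tilde\nu$. The upper bound, applied to $\PP'$, shows that $\mu\to\tilde\nu$ in $\PP'$-probability. In particular, $\PP'(\Omega_L)\to1$ for large $L$.

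On $\Omega_L$ we have $d\PP'/d\PP=e^{NY_1}$, where $Y$ is given by \eqref{eq:Y} with the controls $(p,z)$. Under $\PP'$,
\[
Y_t=\int_0^t\big\la\tfrac12|p|^2+z\,h_N'(z)-h_N(z),\mu_u\big\ra\,du+(\text{local martingale}).
\]
Until the mass exceeds $L$, the local martingale has predictable variation at most $CL(1/N+T/M)=2CL/N$. The integrand converges uniformly to $\frac12|p|^2+zr-h(z)=\cL(v,r)$. Hence $Y_1$ converges in $\PP'$-probability to the cost of $(\tilde\nu,v,r)$, which is less than $\cA(\nu)+\eps$. Therefore
\[
\PP(\mu\in G)\ge e^{-N(\cA(\nu)+\eps)}\,\PP'\big(\Omega_L\cap\{\mu\in G,\ Y_1\le\cA(\nu)+\eps\}\big),
\]
and the last probability tends to one. This proves the lower bound, and with it Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{app:C}

Let $N\gamma(a)\le\Gamma$, so that $a\to0$. For a large integer $k$, put
\[
f(x)=\cos(2\pi kx_1),\qquad\rho_0=(1+f/2)\,dx,\qquad t_0=k^{-2}.
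\]
Constants below may depend on $\Gamma$ but not on $k$. Divide $\T$ into $N$ cells of $\rho_0$-mass $1/N$ whose diameters tend to zero. In each cell, place $T$ particles at a single point, drawn independently from $\rho_0$ conditioned on the cell. Every realization has empirical measure converging to $\rho_0$. Let these $N$ clusters evolve freely.

Each mass stays in $[1/(2N),2/N]$ until time $t_0$ with probability at least $1-Ct_0$. In regime (I) this is clear, and in regime (II) it is Doob's inequality. Thus all the masses do so with probability at least $e^{-Ct_0N}$. Condition on such mass paths. The trajectories are then independent Brownian motions whose clocks lie between $t/2$ and $2t$.

Let $E_{ij}$ be the event that trajectories $i$ and $j$ come within distance $a$ by time $t_0$. The laws of the starting points sum to $N\rho_0\le\frac32N\,dx$. Hence $\sum_{j\ne i}\PP(E_{ij})$ is at most $\frac32N$ times the expected volume of a Wiener sausage of radius $a$ and duration $4t_0$. As $a\to0$, this volume is asymptotic to a constant times $t_0\gamma(a)$ \cite{Spi}. So for large $M$,
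\[
\sum_{j\ne i}\PP(E_{ij})\le Ct_0\le1/8 .
\]
The event $E_{ij}$ is independent of the family of events that involve neither $i$ nor $j$. We apply the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} with weights $2\PP(E_{ij})$. It shows that no $E_{ij}$ occurs with probability at least
\[
\prod_{i<j}\big(1-2\PP(E_{ij})\big)\ge e^{-Ct_0N}.
\]
On that event the free and sticky systems agree up to time $t_0$.

The sum $\sum_jm_j(t_0)f(X_j(t_0))$ has conditional mean at most $2e^{-\pi^2}<1/16$. By Hoeffding's inequality, it exceeds $1/8$ with probability at most $e^{-N/2048}$. Let $F$ be the closure in $D$ of
\[
\Big\{\nu\ \Big|\ \sup_{t\le t_0}|\nu_t|\le2,\ \ \la f,\nu_{t_0}\ra\le1/8\Big\}.
\]
For $k$ large, the estimates above give $\PP(\mu\in F)\ge e^{-Ct_0N}$ for all large $M$. This holds on average over the starting points, and hence for some deterministic choice of them.

On the other hand, a continuous flow in $F$ satisfies the same two inequalities, and $\la f,\rho_0\ra=1/4$. Lemma \ref{lem:dual}, which does not use \eqref{eq:scaling}, applies with $\phi=-lf$ and $l=1/(64\pi^2)$. It gives
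\[
\inf_F\cA\ge\frac l8-4\pi^2l^2-Ct_0=\frac1{1024\pi^2}-Ct_0 .
\]
For $k$ large, the upper bound of the LDP therefore fails for $F$. \qed

\end{document}
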